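\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rema}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\pf}{\noindent{\it Proof.}\hspace{2ex}}
\newcommand{\epf}{\hspace*{\fill}\rule{1ex}{1.4ex}\par\vspace{1em}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\LG}{\mathrm{LG}}

\title{\bf Superconformal vertex algebras of plane cubics,
Narain lattices and complex multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}

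\begin{document}
\maketitle

\begin{abstract}
We determine Borisov's $N=2$ vertex operator superalgebra of a smooth
plane cubic, in all weights and for all complex and K\"ahler parameters.
It is the half-twisted sigma model of the torus, as conjectured. We also
determine Witten's Landau-Ginzburg algebra of the cubic, and we show that
complex multiplication governs rationality in both cases.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

Since the work of Gepner \cite{G}, physicists have expected the sigma model
of a Calabi-Yau hypersurface, the Landau-Ginzburg orbifold of its equation
and an orbifold of a product of $N=2$ minimal models to belong to a single
family of superconformal field theories. With these predictions in view,
Huang and Milas \cite{HM} constructed the intertwining operator
superalgebras and vertex tensor categories of the minimal models. Minimal
models, however, account for only one point of the family.

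There is an algebraic candidate for the half-twisted version of the whole
family. Witten \cite{W} attached to a potential the cohomology of a
$\beta\gamma$-$bc$ system. Borisov \cite{B1} attached to the equations $f$
and $g$ of a mirror pair the cohomology $V_{f,g}$ of a lattice vertex
superalgebra. He conjectured that $V_{f,g}$ is the half-twisted sigma model
of $\{f=0\}$, instantons included, for a K\"ahler class determined by $g$
(see the introduction of \cite{B2}). It is known that $V_{f,g}$ degenerates
to chiral de Rham cohomology \cite{B1} and that its chiral rings have the
expected dimensions \cite{B2}. Gorbounov and Malikov \cite{GM} related the
degenerate algebra to the Landau-Ginzburg orbifold by a spectral sequence.
To our knowledge the conjecture itself has not been proved for any compact
Calabi-Yau manifold. For a plane cubic it is a precise statement, because
the sigma model of a flat torus and its half-twist are rigorously defined
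\cite{KO} \cite{K} \cite{Mw}.

We prove the conjecture for plane cubics. Let $E$ be the cubic and
$\check E$ the mirror curve defined by $g$. We show that
\[
V_{f,g}\cong\Psi\otimes V_{\Hom(E,\check E)}\otimes\Lambda[\theta].
\]
Here $\Psi$ is a pair of free fermions, $\theta$ is an odd constant, and the
middle factor is a rank two Heisenberg algebra extended by one vertex
operator of weight $\deg\varphi$ for every isogeny $\varphi:E\to\check E$.
Thus a complex whose differential is linear in the coefficients of $f$ and
$g$ detects all isogenies, and its graded dimensions jump on a Zariski dense
set. We deduce that the degree zero part of the algebra is rational exactly
when $E$ and $\check E$ have complex multiplication by the same field. For
Witten's algebra of the cubic the condition is complex multiplication by
$\mathbb{Q}(\sqrt{-3})$. Moore \cite{Mo} and Gukov and Vafa \cite{GV} found
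this criterion for the torus theory, and physical arguments identify the
Landau-Ginzburg model with a torus orbifold \cite{LLW}. Here the torus, its
Narain lattice and the mirror map are derived from the algebraic complex.
Our method is special to central charge $3$ and to tensor products of such
models. It does not treat the quintic.

The main idea is to study the locus where the cohomology jumps. We show that
it consists of curves unramified over both parameters. The curve through the
Gepner point is proper over both, so it is the graph of a M\"obius
transformation of the periods. Symmetries and operator products then produce
the Narain lattice, and locality excludes any further states.

Section 1 contains the definitions and the free fields. In Section 2 we
prove finiteness, duality and invariance under linear substitutions. Section
3 concerns a single member of the family, and Section 4 the dependence on
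the parameters. The Narain lattice is identified in Section 5. The main
results are stated and proved in Section 6.

\section{The $N=2$ vertex superalgebra of a cubic}

In this section we recall the construction of \cite{B1} \cite{B2} in the
case of $\mathbb{P}^2$. We refer to \cite{LL} for general facts on vertex
algebras. Put
\[
\zeta=e^{2\pi i/3},\qquad S=\C\setminus\{1,\zeta,\zeta^2\}.
\]

Let $e_1,e_2,e_3$ and $v_1,v_2,v_3$ be dual bases, and put
\[
u_i=3e_i,\qquad u_0=e_1+e_2+e_3,\qquad v_0=\tfrac13(v_1+v_2+v_3).
\]
Let $N=\sum_{j=0}^3\Z v_j$. The dual lattice $M$ consists of the integral
vectors $m=\sum m_ie_i$ with $m_1+m_2+m_3\in3\Z$. Write $|m|=m\cdot v_0$ and
$|n|=u_0\cdot n$. Let $N_+$ be the set of $n=\sum_{i=1}^3 n_iv_i\in N$ with
all $n_i\ge0$.

Regard $M\oplus N$ as an even lattice in which $M$ and $N$ are isotropic,
with cocycle $(m+n,m'+n')\mapsto(-1)^{m\cdot n'}$. Let $\cF$ be its lattice
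vertex algebra tensored with free fermions $\tilde x$,
$x\in(M\oplus N)_\C$, where $\tilde x(z)\tilde y(w)\sim x\cdot y/(z-w)$. It
is the direct sum of the Fock spaces over the vectors $e^{m+n}$. We call
these the {\it sectors} $(m,n)$ and give them the {\it degree} $|m|+|n|$.
The sectors with $n\in N_+$ form a subalgebra $\cC$. Put
\[
G^+=\sum_{i=1}^3v_i\tilde e_i-\partial\tilde u_0,\quad
G^-=\sum_{i=1}^3e_i\tilde v_i-\partial\tilde v_0,\quad
J=\sum_{i=1}^3\tilde e_i\tilde v_i+u_0-v_0 ,
\]
and let $L$ be the standard Virasoro element minus
$\frac12\partial(u_0+v_0)$. Then $L$, $J$ and $\sqrt2G^\pm$ satisfy the
$N=2$ Neveu-Schwarz relations with central charge $3$. The vector $e^{m+n}$
has weight $m\cdot n+\frac12(|m|+|n|)$ and charge $|n|-|m|$.

If $x$ is the exponent of a cubic monomial or one of $v_0,\dots,v_3$, put
$D_x=(\tilde xe^x)_{(0)}$. These are anticommuting derivations of degree
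one and square zero. For a cubic form $f=\sum f_mx^m$ and $\mu\in S$, let
\[
D=D_f+D',\qquad D_f=\sum f_mD_m,\qquad
D'=D_{v_1}+D_{v_2}+D_{v_3}-3\mu D_{v_0}.
\]

\begin{defn}
{\rm The {\it vertex superalgebra of the cubic $f$ with K\"ahler parameter
$\mu$} is $V(f,\mu)=H(\cC,D)$.}
\end{defn}

Every nondegenerate $g$ in the sense of \cite{B2} can be rescaled to the
coefficients of $D'$. For nondegenerate $f$, the Key Lemma of \cite{B1} says
that $H(\cC,D)=H(\cF,D)$, so $V(f,\mu)$ is Borisov's $V_{f,g}$. We reprove
this below for the Hesse forms
\[
f_\lambda=x_1^3+x_2^3+x_3^3-3\lambda x_1x_2x_3,\qquad\lambda\in S .
\]

\begin{prop}\label{free}
We have $\cF=\Psi\otimes\cW$, where $\cW$ is the commutant of $J$ and $\Psi$
is generated by free fermions $\psi^\pm$ in the sectors $\pm(u_0,-v_0)$.
Moreover $G^\pm=\psi^\pm\otimes a^\pm$, where
\[
a^+(z)a^-(w)\sim(z-w)^{-2},\qquad a^\pm(z)a^\pm(w)\sim0,
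\]
and the Virasoro element of $\cW$ is $a^+(-1)a^-$.
\end{prop}
\pf
Bosonization makes $\cF$ the vertex superalgebra of the lattice
$M\oplus N\oplus\Z^3$. In it $J$ is a vector of norm one orthogonal to
$u_0+v_0$. So $\Z J$ splits off, compatibly with $L$, and
$\psi^\pm=e^{\pm J}$. The vectors $G^\pm$ have charge $\pm1$ and are killed
by $J(k)$ for $k>0$, so they have the stated form. Dividing $G^+(z)G^-(w)$
by $\psi^+(z)\psi^-(w)$ gives the product of $a^+$ and $a^-$ through its
constant term. The regularity of $G^\pm(z)G^\pm(w)$ allows at most a simple
pole in $a^\pm(z)a^\pm(w)$, and skew-symmetry excludes it.
\epf

The weights in $\cW$ are integers, and its parity is the degree modulo $2$.

\begin{lemma}\label{screen}
Let $b'=G^+(-\frac12)b$, where $b=e^m$ with $|m|=1$ or
$b=\tilde v_je^{e_i-e_j}$ with $i\ne j$; or let $b'=G^-(-\frac12)e^n$ with
$|n|=1$. Then $b'\in\cW$, and $b'_{(0)}$ kills $L$, $J$, $G^\pm$, $\psi^\pm$
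and $a^\pm$.
\end{lemma}
\pf
In the first two cases $b$ has weight $\frac12$ and charge $-1$, and it is
killed by $G^-(-\frac12)$ and by the positive modes of the $N=2$ algebra.
The only cancellation needed for this is
$(e_i-e_j)\cdot v_j+u_0\cdot v_j=0$, in $G^+(\frac12)b$. The $N=2$ relations
now show that $b'$ has regular products with $J$ and $G^+$, and that
$G^-(z)b'(w)\sim\partial_w(b(w)/(z-w))$. The assertion follows. The last
case is symmetric.
\epf

Since $\tilde me^m=G^+(-\frac12)e^m$ and $\tilde ne^n=G^-(-\frac12)e^n$, the
differential acts on the factor $\cW$ and commutes with the modes of
$a^\pm$. Define cocycles $\theta,\theta'\in\cW$ of weight zero and degree
one by
\[
e^{u_0}=\psi^-\otimes\theta,\qquad e^{v_0}=\psi^+\otimes\theta'.
\]
Then $\theta'$ is a nonzero multiple of
$\tilde v_1\tilde v_2\tilde v_3e^{-u_0+2v_0}$. Applying the modes of $G^+$
to $e^{u_0}$ and those of $G^-$ to $e^{v_0}$, we obtain
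\begin{equation}\label{KS}
\begin{aligned}
D_{u_0}&=(a^+(-1)\theta)_{(0)},&\quad a^+(k)\theta&=0\quad(k\ge0),\\
D_{v_0}&=(a^-(-1)\theta')_{(0)},&\quad a^-(k)\theta'&=0\quad(k\ge0).
\end{aligned}
\end{equation}

We shall use the following automorphisms.
\begin{enumerate}
\item Multiplication by $t^{|m|}$ takes $f$ to $tf$ and $a^\pm$ to
$t^{\mp1}a^\pm$.
\item Multiplication $r$ by $e^{2\pi in_1}$ takes $\mu$ to $\zeta\mu$. It
multiplies $a^\pm$, $\psi^\pm$ and $\theta$ by $\zeta^{\pm1}$,
$\zeta^{\mp1}$ and $\zeta^{-1}$.
\item The cyclic permutation $\pi$ of the indices and multiplication $\chi$
by $\zeta^{m_1-m_2}$ preserve $f_\lambda$ and fix $a^\pm$, $\psi^\pm$ and
$\theta$.
\item The fixed algebra $\cF^\chi$ consists of the sectors with
$m\in\sum_{j=0}^3\Z u_j$. The isometry $u_j\leftrightarrow v_j$ lifts to an
involution $\sigma$ of $\cF^\chi$ with
$\sigma e^{m+n}=(-1)^{m\cdot n}e^{\sigma(m+n)}$. It exchanges $D_{u_j}$ with
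$D_{v_j}$, and hence $\lambda$ with $\mu$. Up to scalars it exchanges $a^+$
with $a^-$ and $\theta$ with $\theta'$.
\end{enumerate}

\section{Finiteness and duality}

In this section we establish the general properties of $V(f,\mu)$. The
Koszul complexes in Proposition \ref{finite} are those used for generic
parameters in \cite{B2}, and the degeneration below is from \cite{B1}. We
need all parameters, including $\mu=\infty$.

Let $A$ be a noetherian $\C$-algebra, $f$ a cubic form over $A$, and
$t,g\in A$ elements such that $t-g^3$ is invertible. The ring
\[
P=A[y_0,y_1,y_2,y_3]/(y_1y_2y_3-ty_0^3)
\]
is graded by $N_+$, with $y_j$ of degree $v_j$, and its graded pieces are
free of rank one. Define $(\cC_A,D)$ by replacing $\C[N_+]$ by $P$,
$e^{v_j}$ by $y_j$ and $\mu$ by $g$. We recover $(\cC,D)$ for
$(t,g)=(1,\mu)$. We also recover it for $(t,g)=(\mu^{-3},1)$, by setting
$y_0=\mu e^{v_0}$.

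\begin{prop}\label{finite}
Each weight space of $H(\cC_A,D)$ is a finitely generated $A$-module. There
are no negative weights, and the weight zero space is free with basis
$\vac$, $\tilde v_1\tilde v_2\tilde v_3e^{-u_0}y_0^2$.
\end{prop}
\pf
First fix $m$ and consider $D'$. Filter by the number of bosonic oscillators
from $N$ minus the number from $M$. This filtration is finite in each weight
and degree. The leading term of $D'$ is
\[
y_1\phi_1+y_2\phi_2+y_3\phi_3-3gy_0\phi_0,\qquad
\phi_j=\tilde v_j(m\cdot v_j+\tfrac12).
\]
The fermionic Fock space is free over the exterior algebra on the span of
the $\phi_j$. So we obtain a direct sum of copies of a Koszul complex over
$P$, shifted in weight, with finitely many shifts below any bound. Grade the
Koszul complex by $N$, placing the top exterior power at $0$. Put
$\epsilon(x)=\max(0,-x-\frac12)$. An element of $N$-degree $kv_0$ has weight
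at least
\begin{equation}\label{bound}
(k+\tfrac12)|m|+\tfrac k2+\sum_j\epsilon(m\cdot v_j),
\end{equation}
where the sum runs over the $\phi_j$ in a basis of their span. For $x\in\Z$
and $k=0,1,2$ put
\[
w_k(x)=\tfrac16\big((2k+1)x+k\big)+\epsilon(x).
\]
Then $w_k(x)\ge\max(0,(|x|-1)/6)$, and $w_k(x)=0$ only for $(k,x)=(0,0)$ and
$(2,-1)$.

Suppose $m_1=m_2=m_3$. Then $3\phi_0=\phi_1+\phi_2+\phi_3$, and we have the
Koszul complex of the regular sequence $y_i-gy_0$. Its homology is free on
$1,y_0,y_0^2$, and (\ref{bound}) equals $\sum_iw_k(m_i)$.

Otherwise the four $\phi_j$ are independent. The Koszul complex of
$y_1,y_2,y_3,gy_0$ over $P$ is quasi-isomorphic to that of $gy_0,ty_0^3$
over $A[y_0]$. Locally on $\mathrm{Spec}\,A$ either $g$ or $t$ is
invertible. So the homology is finitely generated and lies in the
$N$-degrees $kv_0$ with $0\le k\le3$. For $k\le2$, (\ref{bound}) is at least
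$\sum_iw_k(m_i)$. For $k=3$ it is at least $\sum_iw_2(m_i)$, because
$\epsilon(|m|)\ge-|m|-\frac12$. These sums are positive, since the $m_i$ are
not all equal.

Hence in each weight only finitely many $m$ contribute to the cohomology of
$D'$, and each contributes a finitely generated module. In weights $\le0$
only the two stated vectors occur, and they are cocycles for $D$. Finally,
the filtration by $|m|$ is exhaustive, and $|m|$ is bounded above in each
degree. Its spectral sequence therefore converges to $H(\cC_A,D)$.
\epf

Let $R$ be the ring of regular functions of $(\lambda,\mu)\in S^2$. The next
proof is Borisov's.

\begin{prop}\label{key}
For $f=f_\lambda$ the inclusion $\cC\subset\cF$ is a quasi-isomorphism, over
$R$ and at each point of $S^2$.
\end{prop}
\pf
Put $z_j=e^{u_j}-\lambda e^{u_0}$ for $j=1,2,3$. As $1-\lambda^3$ is
invertible, we can write $e^{3u_i}=\sum_jh_{ij}z_j$ with $h_{ij}$ quadratic
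in $e^{u_0},\dots,e^{u_3}$. The vector
$b_i=\frac13\sum_j\tilde v_jh_{ij}e^{-3u_i}$ satisfies $D_fb_i=\vac$, and
$D'b_i$ lies in sectors with $n=v_0$ or $n=v_i$. Thus
$[D,(b_i)_{(-1)}]=1+\alpha_i$, where $\alpha_i$ increases $n_i$ and
decreases no coordinate of $n$. The quotient $\cF/\cC$ has a filtration
whose $i$-th subquotient consists of the sectors with
$n_1,\dots,n_{i-1}\ge0>n_i$. On this subquotient $\alpha_i$ is locally
nilpotent, so the subquotient is acyclic.
\epf

By these two propositions and the involution $\sigma$, each of $\theta$ and
$\theta'$ is a basis of the cohomology over $R$ in weight zero and degree
one. So, in cohomology,
\begin{equation}\label{kappa}
\theta'=\kappa\theta,\qquad\kappa\in R^\times,\qquad
\kappa(\lambda,\mu)\kappa(\mu,\lambda)=\mathrm{const}.
\end{equation}
By (\ref{KS}), the class $\theta$ is killed by both $a^+(k)$ and $a^-(k)$
for $k\ge0$. Hence $L(-1)\theta=0$ in cohomology, and $\theta$ is a central
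constant field there.

\begin{prop}\label{dual}
Every nonzero ideal of $V=V(f,\mu)$ contains $\theta'$.
\end{prop}
\pf
For $I\subset\{1,2,3\}$ let $\cC_I$ consist of the sectors with $n_i\ge0$
for $i\notin I$. Let $\cC^-$ be the quotient of $\cF$ consisting of the
sectors with all $n_i<0$, that is, with $n\in-v_0-N_+$. The \v Cech sequence
\[
0\to\cC\to\bigoplus_{|I|=1}\cC_I\to\bigoplus_{|I|=2}\cC_I\to\cF\to\cC^-\to0
\]
of differential $\cC$-modules is exact sector by sector. Complete its terms,
in each weight and degree, by allowing series with $|m|\to+\infty$. This
preserves exactness and the action of the modes, and it does not change
$\cC$.

Applying $\sigma$ to the vector $b_i$ above gives $b_i'\in\cC_{\{i\}}$ with
$D'b_i'=\vac$. The operator $[D,(b_i')_{(-1)}]-1$ raises $|m|$. So the
completion of $\cC_I$ is acyclic whenever $i\in I$. Therefore $V$ is
isomorphic to the cohomology of the completion of $\cC^-$, compatibly with
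all modes up to sign.

The coefficient of $e^{-u_0-v_0}$ is a functional of weight zero which
vanishes on $L(1)\cF$. It defines a nondegenerate invariant form on $\cF$,
pairing the sector $(m,n)$ with $(-u_0-m,-v_0-n)$. The adjoint of $D$ is
$\pm D$. So in each weight and degree the completion of $\cC^-$ maps to the
full dual of $\cC$. For fixed $|m|$ this map is the inclusion of a direct
sum over $m$ into the product. It is a quasi-isomorphism for $D'$, since
only finitely many $m$ contribute. Both filtrations by $|m|$ are complete,
so it is a quasi-isomorphism for $D$.

Thus $V$ is isomorphic to its contragredient module, up to a shift of
degree. The contragredient is then generated by a functional of weight zero,
and this functional cannot vanish on a nonzero ideal. Such an ideal
therefore contains a nonzero element of $\C\vac+\C\theta'$, and hence
$\theta'$.
\epf

\begin{prop}\label{GL}
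For $h\in GL_3(\C)$ there is an isomorphism $V(f,\mu)\to V(f\circ h,\mu)$
which preserves the degree and the $N=2$ structure and takes $a^+$ to
$(\det h)^{-1}a^+$.
\end{prop}
\pf
For scalar $h$ use multiplication by $(\det h)^{|m|}$. It remains to treat
the substitutions $x_j\mapsto x_j+tx_i$. Let $f^t$ be the resulting cubic,
and take $b=\tilde v_je^{e_i-e_j}$ in Lemma \ref{screen}. We have $D'b=0$
and $D_fb=\sum f_mm_je^{m+e_i-e_j}$. Hence
$[b'_{(0)},D]=D_{x_i\partial f/\partial x_j}$. So $\partial_t-b'_{(0)}$ is a
derivation of $\cC[t]$ which commutes with the differential for $f^t$ and
kills $L$, $J$, $G^\pm$ and $a^+$. By Proposition \ref{finite}, the weight
spaces of the cohomology are finitely generated $\C[t]$-modules with a
connection. They are therefore free and commute with specialization.
Parallel transport gives the isomorphism.
\epf

Every smooth cubic is equivalent to a Hesse form, so we take $f=f_\lambda$
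until Section 6.

\section{Momenta}

In this section we fix $s=(\lambda,\mu)\in S^2$. We have
$V(f_\lambda,\mu)=\Psi\otimes W$, where $W=H(\cW,D)=\bigoplus_dW^d$ is
graded by degree. For $p=(p^+,p^-)$ and $q$ in $\C^2$ put
$(p,q)=p^+q^-+p^-q^+$. Let $B_p$ be the irreducible Fock module for $a^\pm$
on which $a^\pm(0)=p^\pm$. Let $W(p)$ be the corresponding generalized
eigenspace in $W$.

The weights of $W$ are bounded below. So $W(p)$ is freely generated, under
the negative modes of $a^\pm$, by the vectors killed by the positive modes.
By Proposition \ref{free} these vectors have weight $p^+p^-$. Proposition
\ref{finite} then gives
\[
W(0)=B_0\otimes\Lambda[\theta],
\]
and $p^+p^-$ is a positive integer whenever $p\ne0$ and $W(p)\ne0$.

\begin{defn}
{\rm We call $p$ a {\it momentum} at $s$ if $W(p)\ne0$, and a {\it regular
momentum} if $\theta W^0(p)\ne0$. The set of regular momenta is denoted by
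$\Gamma_s$.}
\end{defn}

The next proof adapts the usual characterization of lattice vertex operator
algebras (see \cite{DM}).

\begin{prop}\label{regular}
The set $\Gamma_s$ is a group. For $p\in\Gamma_s$ we have:
\begin{enumerate}
\item $W^0(p)\cong B_p$ and $W(p)=W^0(p)\otimes\Lambda[\theta]$.
\item $Y(y,z)w\ne0$ for all nonzero $y\in W^0(p)$ and $w\in W$.
\item $(p,q)\in\Z$ for every momentum $q$ at $s$.
\end{enumerate}
\end{prop}
\pf
The kernel $I$ of $\theta$ on $W^0$ is an ideal, and $I\cap W(0)=0$. Let
$y\in W^0\setminus I$. Proposition \ref{dual}, applied to the ideal
generated by $\theta y$, gives $x^i\in W^0$ with
\begin{equation}\label{unit}
\sum_ix^i_{(k_i)}y\equiv\vac\pmod I .
\end{equation}
So $W^0/I$ is a simple vertex algebra, graded by momenta, with zero
component $B_0$. In a simple vertex algebra the product of nonzero vectors
is nonzero, and the modes applied to any nonzero vector span the algebra.
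Hence $\Gamma_s$ is a group and each component of $W^0/I$ is an irreducible
$B_0$-module.

Now let $y\in W^0(p)\setminus I$. We can take $x^i\in W^0(-p)$, and then
(\ref{unit}) is an equality. By weak associativity, every $w\in W$ is a
linear combination of vectors $x^i_{(k)}y_{(l)}w$. In particular
$Y(y,z)w=0$ implies $w=0$. If $w\in W(-p)$, then $y_{(l)}w\in W(0)$. So
$w=0$ if $w\in I$ or if its degree is neither $0$ nor $1$, and
$w\in\theta W^0(-p)$ if its degree is $1$. This proves Conclusions 1 and 2.

Let $y$ be a lowest weight vector of $W^0(p)$, and let $w$ be an eigenvector
of $a^\pm(0)$ of lowest weight in $W(q)$. From
$L(-1)y=(p^-a^+(-1)+p^+a^-(-1))y$ we obtain
\[
z\frac{d}{dz}Y(y,z)w=\big((p,q)+O(z)\big)Y(y,z)w .
\]
So $(p,q)$ is the leading exponent of a nonzero Laurent series.
\epf

We need explicit information at only one point, the Gepner point.

\begin{prop}\label{gepner}
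At $s=(0,0)$ every momentum is regular, and there is a momentum $p$ with
$p^+p^-=1$ and $p^+=\kappa(0,0)p^-$.
\end{prop}
\pf
At this point the currents $J_i=\tilde e_i\tilde v_i+e_i-\frac13v_i$ are
cocycles. They are mutually orthogonal, have norm $\frac13$ and add up to
$J$. So $K=\sum\zeta^iJ_i$ and $K'=\sum\zeta^{-i}J_i$ define weight one
classes in $W^0$ with $K_{(1)}K'=\vac$. The automorphism $\pi$ is trivial on
$W^0(0)$ and multiplies $K$ by a primitive cube root of unity. Hence $K$ has
no component of momentum zero. Some component of $K$ pairs nontrivially with
$K'$. Its momentum $q$ is regular and satisfies $q^+q^-=1$. Applying $r$, we
see that $\Gamma_s$ contains $(\zeta q^+,\zeta^{-1}q^-)$ as well as $q$.
These two vectors span a root lattice $A_2$. By Proposition \ref{regular},
every momentum is a vector of even norm in the dual of this lattice. So it
lies in $A_2$ and is regular.

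The set $\Delta$ of momenta occurring in $K$ consists of roots and is stable
under $r$. It does not contain two opposite roots. Otherwise $\pi$ would act
by the same primitive cube root of unity on two lines which pair
nontrivially. Thus $\Delta$ has three elements. Since $\sigma K=-K$, the
involution $\sigma$ fixes some $p\in\Delta$, and the corresponding component
$u$ of $K$ satisfies $\sigma u=-u$.

We claim that $\sigma$ fixes the class $\theta$. Let $\xi=e^{-u_0-v_0}$.
Then $\sigma\xi=-\xi$ and $D_{v_i}D_{u_i}\xi=0$ for $i=1,2,3$. If each $X_i$
is $D_{u_i}$ or $D_{v_i}$, it follows that
\[
DX_2X_3\xi=(D_{u_1}+D_{v_1})X_2X_3\xi,
\]
and likewise for the other indices. So the class of $X_1X_2X_3\xi$ changes
sign when one $X_i$ is changed. Therefore
$\sigma D_{v_1}D_{v_2}D_{v_3}\xi=-D_{u_1}D_{u_2}D_{u_3}\xi$ is cohomologous
to $D_{v_1}D_{v_2}D_{v_3}\xi$. The latter is a nonzero multiple of
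$\theta'$, which proves the claim.

By (\ref{KS}) and (\ref{kappa}) we have $D_{u_0}u=p^+\theta u$ and
$D_{v_0}u=\kappa p^-\theta u$ in $W$. Applying $\sigma$ to the first
equality gives $D_{v_0}u=p^+\theta u$. Hence $p^+=\kappa p^-$.
\epf

\section{The jump curves}

In this section we let $s$ vary. For a positive integer $n$ put
\[
\Sigma_n=\{(s,p)\in S^2\times\C^2\;:\;
p\text{ is a momentum at }s,\ p^+p^-=n\}.
\]
Let $\cW_n$ be the weight $n$ part of $\cW\otimes R$. It is a complex of
free modules over a regular ring, with finitely generated cohomology. So it
is homotopy equivalent to a bounded complex of finitely generated projective
modules.

Fix $s=(\lambda_0,\mu_0)$ and let $\cO$ be the ring of germs of holomorphic
functions at $s$. Up to homotopy, the operators $a^\pm(0)$ on
$\cW_n\otimes_R\cO$ generate a finite commutative $\cO$-algebra. As $\cO$ is
henselian, the complex splits into summands $Q_p$, indexed by the joint
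eigenvalues at $s$. The cohomology of the fibre of $Q_p$ at $s$ is the
weight $n$ part of $W(p)$. By Nakayama's lemma and the integrality of
$p^+p^-$, the set $\Sigma_n$ is a union of connected components of the
support of the $R[a^\pm(0)]$-module $H(\cW_n)$. In particular it is an
algebraic set, finite over $S^2$.

\begin{lemma}\label{nabla}
On $H(\cW_n\otimes_R\cO)$ there is a $\C$-linear operator $\nabla$ of degree
zero such that, for $F\in\cO$,
\[
[\nabla,F]=a^+(0)\,\partial_\mu F-\kappa\,a^-(0)\,\partial_\lambda F .
\]
\end{lemma}
\pf
Write $L(-1)\theta=D\eta$ over $R$. Let $\theta(k)$ and $\eta(k)$ be the
modes which lower the weight by $k$, so that $[D,\eta(k)]=-k\theta(k)$. By
(\ref{KS}),
\[
D_{u_0}=\theta(0)a^+(0)-\Big[D,\sum_{k\ne0}k^{-1}:\!a^+(-k)\eta(k)\!:\Big],
\]
where the sum is finite on each vector. In the same way $D_{v_0}$ is
homotopic to $\kappa\theta(0)a^-(0)$. The commutators $[a^\pm(0),\theta(0)]$
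are null-homotopic, since the vectors $a^\pm(0)\theta$ are exact. As
$\partial_\lambda D=-3D_{u_0}$ and $\partial_\mu D=-3D_{v_0}$, the
commutator of $a^+(0)\partial_\mu-\kappa a^-(0)\partial_\lambda$ with $D$ is
null-homotopic. Correcting this operator by the $R$-linear homotopy gives
$\nabla$.
\epf

\begin{prop}\label{curves}
Every irreducible component of $\Sigma_n$ is a curve. On each local branch,
$\lambda$ and $p$ are holomorphic functions of $\mu$, and
\begin{equation}\label{tangent}
p^+\,d\lambda+\kappa\,p^-\,d\mu=0 .
\end{equation}
If the momentum is regular at one point of a component, then it is regular
at every point of that component.
\end{prop}
\pf
Let $(s,p)\in\Sigma_n$ and $Q=Q_p$. The connecting homomorphism for the
first order deformation of the fibre in the direction of $\lambda$ is
\begin{equation}\label{bock}
\partial_\lambda D=-3\theta a^+(0):W^d(p)\to W^{d+1}(p).
\end{equation}
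Suppose that $p$ is regular. By Proposition \ref{regular}, $Q$ is equivalent
to a complex $\Phi:\cO\to\cO$ in degrees $0$ and $1$ with $\Phi(s)=0$. By
(\ref{bock}), $\partial_\lambda\Phi(s)\ne0$. So $\Sigma_n$ is a smooth curve
near $(s,p)$. A two-dimensional component of $\Sigma_n$ would map onto $S^2$
and would contain a regular point by Proposition \ref{gepner}. Hence there
is no such component.

Now let $p$ be arbitrary. Project $\nabla$ to the summand $H(Q)$ and
multiply by $a^+(0)^{-1}$. We obtain an operator $\nabla_1$ with
\[
[\nabla_1,F]=\partial_\mu F-\kappa\,a^-(0)a^+(0)^{-1}\partial_\lambda F .
\]
The $(\mu-\mu_0)$-power torsion of $H(Q)$ is stable under $\nabla_1$. If
$(\mu-\mu_0)^k$ kills it, then so does $k(\mu-\mu_0)^{k-1}$, so it is zero.
Since the support of $H(Q)$ has dimension at most one,
$H(Q)/(\mu-\mu_0)H(Q)$ is finite-dimensional. By the Weierstrass theorem,
$H(Q)$ is a free $\C\{\mu-\mu_0\}$-module of finite rank, with connection
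$\nabla_1$.

Let $X(\mu)$ be the matrix of multiplication by $\lambda$ in a horizontal
basis. Its derivative $X'$ is the matrix of $-\kappa a^-(0)a^+(0)^{-1}$, so
$[X,X']=0$. On some small disc the projections $e$ onto the generalized
eigenspaces of $X$ are holomorphic. Differentiating $[X,e]=0$ gives
$[X,e']=0$, and hence $[e,e']=0$. Together with $e^2=e$ this gives $e'=0$.
The projections are thus constant, and they commute with $X$ everywhere. So
\[
H(Q)=\bigoplus_jH_j,\qquad X=\lambda_j(\mu)+U_j\ \text{ on }H_j,
\]
where the $\lambda_j$ are distinct holomorphic germs and the $U_j$ are
nilpotent.

The matrix $U_j$ commutes with $U_j'$, and hence with $U_j''$.
Differentiating $\mathrm{tr}(U_jU_j'^{\,k})=0$ gives
$\mathrm{tr}(U_j'^{\,k+1})=0$ for all $k\ge0$. So $U_j'$ is nilpotent, and
every momentum occurring in $H_j$ satisfies $-\kappa p^-/p^+=\lambda_j'$.
With $p^+p^-=n$, this determines the momentum near $(s,p)$ as a holomorphic
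function of $\mu$. The first two assertions follow.

The graded rank of $H_j$ is the graded length of $H(\cW_n)$ at the generic
point of the component containing the $j$-th branch. If this component has a
regular point, the first paragraph shows that $H_j$ has rank one and degree
one. So $H_j\cong\cO/(\lambda-\lambda_j(\mu))$. Each $H^d(Q)$ has projective
dimension at most one over $\cO$, so $Q$ is equivalent to the sum of its
shifted cohomology modules. It therefore has the summand
$\lambda-\lambda_j(\mu):\cO\to\cO$ in degrees $0$ and $1$. Then (\ref{bock})
is nonzero for $d=0$, and $p$ is regular.
\epf

We call a component {\it regular} if its momenta are regular. By
(\ref{tangent}), the normalization of any component is unramified over both
factors $S$. To study its ends we must know $\kappa$.

The substitution $x_1\mapsto\zeta x_1$ takes $f_\lambda$ to
$f_{\zeta\lambda}$. The substitution $x_j\mapsto\sum_k\zeta^{jk}x_k$ takes
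it to $3(1-\lambda)f_{\lambda'}$, where $\lambda'=(\lambda+2)/(\lambda-1)$.
These two maps of $\lambda$ generate the tetrahedral group $\mathfrak{A}_4$,
which permutes the four cusps $1,\zeta,\zeta^2,\infty$ of $S$ transitively.

\begin{lemma}\label{yukawa}
The function $\kappa$ is a constant multiple of $(1-\lambda^3)/(1-\mu^3)$.
\end{lemma}
\pf
As a unit of $R$, it factors as $\kappa_1(\lambda)\kappa_2(\mu)$. By
Proposition \ref{GL}, the two substitutions act on $\Sigma_1$, which is not
empty. Up to constants, the first fixes $p^+$ and the second divides it by
$\lambda-1$. Both preserve the equation $(p^+)^2d\lambda=-\kappa\,d\mu$.
Hence $\kappa_1(\zeta\lambda)$ and $(\lambda-1)^4\kappa_1(\lambda')$ are
constant multiples of $\kappa_1(\lambda)$. The first fact gives
$\kappa_1=\mathrm{const}\cdot(1-\lambda^3)^k$. The second, at $\lambda=1$,
gives $4-3k=k$. So $k=1$, and (\ref{kappa}) determines $\kappa_2$.
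\epf

\begin{prop}\label{proper}
The normalization of a regular component is a finite unramified covering of
each factor $S$.
\end{prop}
\pf
The component is finite over $S^2$. So it suffices to exclude an end at
which one coordinate tends to a cusp and the other to a point of $S$.

The set of $s$ with $\Gamma_s\ne0$ is the union of the images of the
countably many regular components. By Proposition \ref{GL} it is stable
under $\mathfrak{A}_4$ acting on $\lambda$. By Proposition \ref{regular},
$\chi$ acts on the spaces $W^0(p)$, $p\in\Gamma_s$, through a character of
$\Gamma_s$. So it is trivial on $W^0(3p)$, and we can apply $\sigma$ to this
space. Thus the set is also stable under $\lambda\leftrightarrow\mu$. These
symmetries permute the images of the regular components. It therefore
suffices to exclude an end with $\mu\to\infty$ and
$\lambda\to\lambda_0\in S$.

Take $A=\C[\lambda,t,(1-t)^{-1}]$ and $g=1$ in Proposition \ref{finite}. The
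vector $a^+$ lies in the sector $(-u_0,v_0)$. Replacing $e^{v_0}$ by $y_0$
in it gives a cocycle of $\cC_A$, which becomes $\mu a^+$ at $t=\mu^{-3}$.
The weight $n$ part of $\cC_A$ is a perfect complex. On it the zero mode of
this cocycle satisfies a monic equation over $A$, up to homotopy. So
$\mu p^+$ is bounded near our end. But (\ref{tangent}) and Lemma
\ref{yukawa} give
\[
(\mu p^+)^2\,\frac{d\lambda}{1-\lambda^3}
=\mathrm{const}\cdot\frac{\mu^2\,d\mu}{1-\mu^3}
\]
with a nonzero constant. The left side is holomorphic at the end and the
right side has a pole. This is a contradiction.
\epf

\section{The Narain lattice}

In this section we determine all momenta. Let $E_\lambda$ be the curve
$f_\lambda=0$. We use the classical fact that this pencil is the universal
elliptic curve with level three structure (see \cite{AD}). Thus there is a
universal covering $\lambda:\HH\to S$ by the upper half-plane, with
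$E_{\lambda(\tau)}\cong\C/(\Z+\Z\tau)$ and $\lambda(\zeta)=0$. Through it
$SL_2(\Z)$ acts on $S$ as $\mathfrak{A}_4$.

The {\it mirror curve} is
$\check E_\mu=E_\mu/\langle\mathrm{diag}(1,\zeta,\zeta^2)\rangle$. This
diagonal map acts as a translation. For $\mu=0$ it commutes with
$x_1\mapsto\zeta x_1$, so the quotient map is then multiplication by
$\sqrt{-3}$. Let $\gamma_0$ be the integral matrix of $\sqrt{-3}$ on
$\Z+\Z\zeta$. As a M\"obius transformation it fixes $\zeta$, with derivative
$-1$. Put $\mu(\rho)=\lambda(\gamma_0\rho)$. Then
\begin{equation}\label{mirror}
\check E_{\mu(\rho)}\cong\C/(\Z+\Z\rho),\qquad\mu(\zeta)=0,\qquad
\frac{d\mu}{d\rho}(\zeta)=-\frac{d\lambda}{d\tau}(\zeta).
\end{equation}
From now on we write $s=(\tau,\rho)\in\HH^2$ for a point above
$(\lambda,\mu)$.

Give $M_2(\R)$ the form
$(\gamma,\delta)=\det(\gamma+\delta)-\det\gamma-\det\delta$. Then $M_2(\Z)$
is even and unimodular, of signature $(2,2)$. Put
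\[
F_\gamma(s)=\gamma_{11}\rho+\gamma_{12}-\tau(\gamma_{21}\rho+\gamma_{22}),
\qquad\Pi_s=\{\gamma\in M_2(\R):F_\gamma(s)=0\}.
\]
The $\Pi_s$ are exactly the positive definite planes. The orthogonal
projection $\gamma_s$ of $\gamma$ to $\Pi_s$ satisfies
\begin{equation}\label{proj}
\det\gamma_s=\det\gamma+
\frac{|F_\gamma(s)|^2}{4\,\mathrm{Im}\,\tau\;\mathrm{Im}\,\rho}.
\end{equation}
For $\det\gamma>0$, the set $T_\gamma=\{s:\gamma\in\Pi_s\}$ is the graph
$\tau=\gamma\rho$. Choose a holomorphic function $\nu$ on $\HH^2$ with
$\nu^2=-\kappa\,(d\mu/d\rho)/(d\lambda/d\tau)$, and define
\[
\iota_s:\Pi_s\to\C^2,\qquad
\iota_s\gamma=\big(\nu\,(\gamma_{21}\rho+\gamma_{22}),\
\nu^{-1}(\gamma_{11}-\gamma_{21}\tau)\big).
\]
The product of the two coordinates is $\det\gamma$, so $\iota_s$ is an
isometry.

\begin{thm}\label{narain}
The set of momenta at $s$ is $\iota_s(M_2(\Z)\cap\Pi_s)$, and all of them
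are regular.
\end{thm}
\pf
By Proposition \ref{proper}, the universal covering of a normalized regular
component is identified with $\HH$ by $\tau$ and also by $\rho$. So each of
its lifts is a graph $T_\gamma$ with $\gamma$ real. We normalize
$\det\gamma=n$. On $T_\gamma$ we have
$d\tau/d\rho=n(\gamma_{21}\rho+\gamma_{22})^{-2}$, so (\ref{tangent}) says
that $p=\pm\iota_s\gamma$. Consequently, if $\gamma\ne0$ and $\iota_s\gamma$
is regular for one $s\in T_\gamma$, then it is regular for all
$s\in T_\gamma$. Let $\cL$ be the set of such $\gamma$.

We first show that $\cL$ contains all integral matrices of positive
determinant. The curve through the momentum of Proposition \ref{gepner} has
$d\lambda=-d\mu$ at the origin. By (\ref{mirror}), its M\"obius
transformation fixes $\zeta$ with derivative $1$. Hence the identity matrix
lies in $\cL$. Let $\delta\in SL_2(\Z)$. By Proposition \ref{GL}, every
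point of $T_\delta$ then carries a regular momentum with $p^+p^-=1$. So
$T_\delta$ is one of the countably many lifts of regular components of
$\Sigma_1$, and $\delta\in\cL$.

We continue by induction on $n=\det\gamma\ge2$. Since $\Gamma_s$ is a group,
we may assume that $\gamma$ is primitive. There is $\delta\in SL_2(\Z)$ with
$(\gamma,\delta)=2$. Indeed, the Smith normal form reduces this to
$\gamma=\mathrm{diag}(1,n)$, where we take
$\delta=\left(\begin{smallmatrix}0&1\\-1&2\end{smallmatrix}\right)$. Then
$\gamma$ and $\delta$ span a positive definite plane $\Pi_s$, and
$\det(\gamma-\delta)=n-1$. So
$\iota_s\gamma=\iota_s(\gamma-\delta)+\iota_s\delta\in\Gamma_s$, and
$\gamma\in\cL$.

Conversely, take any nonzero momentum at a point $s_1$. By Proposition
\ref{curves} it extends to a holomorphic family $q(s)$ of momenta, with
$q^+q^-=n$, along a germ $Z\subset\HH^2$ of a curve with coordinate $\rho$.
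Choose a nonzero $\delta_1\in\Pi_{s_1}$ such that $T_{\delta_1}$ is
transversal to $Z$. For $\delta$ in a connected open cone about $\delta_1$,
the graph $T_\delta$ meets $Z$ in a unique point $s(\delta)$ near $s_1$. The
function
\[
h(\delta)=\big(\iota_{s(\delta)}\delta,\,q(s(\delta))\big)
\]
is real analytic and homogeneous of degree one. If $\delta$ is integral,
then $\iota_{s(\delta)}\delta$ is regular, so $h(\delta)\in\Z$ by
Proposition \ref{regular}. For integral $\delta$ in the cone and
$\varepsilon\in M_2(\Z)$, it follows that
\[
\partial_\varepsilon h(\delta)
=\lim_{k\to\infty}\big(h(k\delta+\varepsilon)-h(k\delta)\big)\in\Z .
\]
The rational rays are dense, so each $\partial_\varepsilon h$ is an integer
constant. By unimodularity, $h(\delta)=(\delta,\gamma)$ for some
$\gamma\in M_2(\Z)$.

For $s\in Z$ near $s_1$, the equality $s(\delta)=s$ holds on a nonempty open
subset of $\Pi_s$. Hence $q(s)=\iota_s\gamma_s$, and (\ref{proj}) gives
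\[
|F_\gamma|^2=4(n-\det\gamma)\,\mathrm{Im}\,\tau\;\mathrm{Im}\,\rho
\quad\text{on }Z .
\]
If $n\ne\det\gamma$, then the logarithm of the left side is harmonic on $Z$,
while that of the right side is strictly superharmonic. So $n=\det\gamma$
and $F_\gamma=0$ on $Z$. Thus $\gamma\in M_2(\Z)\cap\Pi_{s_1}$ and
$q(s_1)=\iota_{s_1}\gamma$.
\epf

\section{Sigma models, Landau-Ginzburg models and complex multiplication}

In this section we state and prove the main results. Let $E$ and $\check E$
be elliptic curves with chosen invariant differentials. A homomorphism
$\varphi:E\to\check E$ and its dual act on these differentials by scalars
$p^+$ and $p^-$ with $p^+p^-=\deg\varphi$. This embeds
$\Gamma=\Hom(E,\check E)$ in $\C^2$ as a positive definite even lattice of
rank $0$, $1$ or $2$. Let
\[
V_\Gamma=\bigoplus_{p\in\Gamma}B_p
\]
be the lattice vertex operator algebra of $\Gamma$, tensored with the
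Heisenberg algebra of its orthogonal complement. Give $\Psi\otimes V_\Gamma$
the $N=2$ structure $G^\pm=\psi^\pm\otimes a^\pm$. A different choice of
differentials is absorbed by rescaling $a^\pm$ and $\psi^\pm$.

\begin{thm}\label{main}
Let $f$ be a cubic form defining a smooth curve $E$, let $\mu\in S$, and let
$\Gamma=\Hom(E,\check E_\mu)$. There is an isomorphism of vertex
superalgebras
\[
V(f,\mu)\cong\Psi\otimes V_\Gamma\otimes\Lambda[\theta]
\]
which preserves the $N=2$ structures. The degree zero part of $V(f,\mu)$ is
$\Psi\otimes V_\Gamma$.
\end{thm}
\pf
By Proposition \ref{GL} we may take $f=f_\lambda$. The elements $\gamma$ of
$M_2(\Z)\cap\Pi_s$ correspond to the homomorphisms
$z\mapsto(\gamma_{21}\rho+\gamma_{22})z$ from $\C/(\Z+\Z\tau)$ to
$\C/(\Z+\Z\rho)$, and $\det\gamma$ is the degree. So Theorem \ref{narain}
identifies the set of momenta with $\Gamma$. By Proposition \ref{regular},
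$W=W^0\otimes\Lambda[\theta]$ and $W^0=\bigoplus_{p\in\Gamma}B_p$.
Intertwining operators among Fock modules are unique up to scalars. So the
vertex operators of $W^0$ are the standard ones multiplied by constants
$c(p,q)$, and these constants are nonzero by Proposition \ref{regular}.
Associativity and locality make $c$ a $2$-cocycle with commutator
$(-1)^{(p,q)}$. Since $\Gamma$ is free, such a cocycle is unique up to a
coboundary. Hence $W^0\cong V_\Gamma$.
\epf

\begin{rema}
{\rm The sigma model of the torus with complex modulus $\tau$ and K\"ahler
modulus $\rho$ is a sum of Fock spaces over the Narain lattice $M_2(\Z)$.
The right-moving momentum of $\gamma$ is proportional to $F_\gamma(s)$. The
half-twist retains the states with $F_\gamma(s)=0$ whose right-moving part
is the vacuum or one chiral fermion (see \cite{KO} \cite{Mw}). This is the
right side of Theorem \ref{main}. So Borisov's conjecture holds for plane
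cubics, and the K\"ahler class is the period of the mirror curve.}
\end{rema}

Call a vertex operator superalgebra {\it strongly rational} if its even part
is rational and $C_2$-cofinite.

\begin{cor}\label{cm}
The trace of $y^{J(0)}q^{L(0)}$ on the degree zero part of $V(f,\mu)$ is
\[
\prod_{k\ge1}\frac{(1+yq^{k-1/2})(1+y^{-1}q^{k-1/2})}{(1-q^k)^2}
\sum_{\varphi\in\Hom(E,\check E_\mu)}q^{\deg\varphi}.
\]
This degree zero part is strongly rational if and only if $E$ and
$\check E_\mu$ have complex multiplication by the same imaginary quadratic
field.
\end{cor}
\pf
The formula follows from Theorem \ref{main}. The condition on the curves
says that $\Gamma$ has rank two, and then the even part is a lattice vertex
operator algebra. Otherwise there is a Heisenberg tensor factor. Its Fock
modules give modules with infinitely many lowest weights modulo $\Z$. So
Zhu's algebra of the even part is infinite-dimensional, and the even part is
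neither rational nor $C_2$-cofinite.
\epf

At $\lambda=\mu=0$ we have $\Gamma=A_2$. The lattice $\Z\oplus A_2$ contains
$(\sqrt3\,\Z)^3$, so we recover the extension of three minimal models of
central charge one, an algebra in the class $\mathcal{C}_{1;1;1}$ of
\cite{HM}.

We turn to Witten's algebra $\LG(f)$. It is the cohomology of the
$\beta\gamma$-$bc$ system generated by $x_i$, $dx_i$ and their conjugates,
with differential $(df)_{(0)}$. Give $x_i$ and $dx_i$ degree $\frac13$ and
their conjugates degree $-\frac13$. In physical terms the degree is the
right-moving charge, and the degree zero part $\LG(f)^0$ is the algebra of
holomorphic fields. Let $U_1$ and $U_2$ be the two irreducible Fock modules
for $\psi^\pm$ and $a^\pm$ twisted by the nontrivial powers of $r$.

\begin{thm}\label{lg}
Let $f$ define a smooth plane cubic $E$, and let $\Gamma=\Hom(E,E_0)$, where
$E_0$ is the Fermat cubic. The part of $\LG(f)$ of integral degree is the
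vertex superalgebra $V(f,0)^r$. As a module over it,
\[
\LG(f)\cong\Big(\big(\Psi\otimes V_\Gamma\otimes\Lambda[\theta]\big)
\oplus U_1^{\oplus3}\oplus U_2^{\oplus3}\Big)^r,
\]
where the $U_j$ are numbered so that $U_j$ has degree $j/3$. In particular,
$\LG(f)^0\cong(\Psi\otimes V_\Gamma)^r$.
\end{thm}
\pf
We may take $f=f_\lambda$. For $j=0,1,2$ define $\cC^j$ and $\cF^j$ like
$\cC$ and $\cF$, but with $m\in M+je_1$. At $\mu=0$ the operators $D$ and
$r$ act on these spaces. Borisov's bosonization \cite{B1} (see also
\cite{GM}) states the following. The cohomology of $D'$ on the sectors with
$m\in\Z^3$ and $n\in\Z_{\ge0}^3$ is concentrated in $n=0$, it equals the
$\beta\gamma$-$bc$ system, and $D_f$ restricts to $(df)_{(0)}$ on it. Hence
$\LG(f)=\bigoplus_jH(\cC^j,D)^r$. The term $j=0$ is given by Theorem
\ref{main}, since $\check E_0\cong E_0$.

Let $j=1$ or $2$. The proof of Proposition \ref{key} gives
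$H(\cC^j,D)=H(\cF^j,D)$, which is a twisted $V(f,0)$-module. The proof of
Proposition \ref{finite} applies, with the regular sequence $y_1,y_2,y_3$
for every $m$. The minimum of $\sum_iw_k(m_i)$ is now $\frac16$. For $j=1$
it is attained exactly at $k=0$, $m=e_i$. For $j=2$ it is attained exactly
at $k=2$, $m=-u_0-e_i$. In each case the three vectors all have degree
$j/3$, so they survive and form a basis of the lowest weight space. The
fields $\psi^\pm$ and $a^\pm$ have degree zero, generate $L$, and have no
zero modes on this module. It is therefore a sum of three twisted Fock
modules, all of degree $j/3$.
\epf

\begin{cor}
Let $f=f^{(1)}+\dots+f^{(k)}$ be a sum of smooth ternary cubic forms in
disjoint sets of variables. Then $\LG(f)^0$ is strongly rational if and only
if each curve $f^{(i)}=0$ has complex multiplication by
$\mathbb{Q}(\sqrt{-3})$. In particular, the strongly rational members of the
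family $f_{\lambda_1}+\dots+f_{\lambda_k}$ form a countable dense set.
\end{cor}
\pf
By Theorem \ref{lg} and the K\"unneth formula, $\LG(f)^0$ is the tensor
product of the algebras $(\Psi\otimes V_{\Gamma_i})^r$. Each $\Gamma_i$ is a
$\Z[\zeta]$-module. It has rank two under the stated condition and is zero
otherwise. If all ranks are two, the even part is the fixed subalgebra of a
lattice vertex operator algebra under a finite abelian group. Such a
subalgebra is $C_2$-cofinite by \cite{Mi} and rational by \cite{CM}.
Otherwise we argue as in Corollary \ref{cm}.
\epf

\begin{rema}
{\rm The extra states of $\LG(f_\lambda)$ first occur in the weight equal to
the least degree of an isogeny $E_\lambda\to E_0$. For example, when
$\lambda^3=2$ the curve has $j$-invariant $54000$ and is $2$-isogenous to
$E_0$, so they first occur in weight two.}
\end{rema}

\end{document}
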